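\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\begin{document}
\title{\bf Exact phase structure of noncommutative\\ holographic superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The probe $s$-wave superconductor with Born-Infeld electrodynamics on the planar noncommutative Schwarzschild-AdS black hole is analysed in every dimension $d\ge4$, with no expansion in the noncommutative parameter $\theta$ or the Born-Infeld parameter $b$. We prove that there is a single critical temperature $T_c$, which decreases with $b$ and never vanishes. The suppression of $T_c$ by noncommutativity found in earlier work is established for small $\theta$, but it is false in general. For a scalar with $m^2<0$, $T_c$ exceeds a fixed multiple of $\sqrt\theta$ at every charge density. For Maxwell and weak Born-Infeld electrodynamics, $T_c$ decreases for all $\theta$ if and only if $m^2\ge0$, and otherwise it has exactly one minimum. When $b$ is so large that the commutative model does not condense, any $\theta>0$ restores condensation. We also find the exact range of temperatures in which the nodeless condensate exists, prove that it is unique and minimizes the free energy, and obtain the exact amplitude that accompanies the critical exponent $1/2$.
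\end{abstract}

\section{Introduction}
\noindent A charged scalar field outside an AdS black hole can condense at low temperature \cite{gubser}. Through the AdS/CFT correspondence \cite{malda}, this gives a model of a strongly coupled superconductor \cite{hhh1,hhh2}. Born-Infeld (BI) corrections to the gauge field are known to lower its critical temperature \cite{jing,lai}.

\medskip\noindent A minimal length can be brought into this picture with the noncommutative (NC) inspired black holes of \cite{nss,nt}, in which the point mass is replaced by a Gaussian of width $\sqrt\theta$. The effect on superconductivity has been reported with both signs. Pramanik, Das and Ghosh \cite{pdg} found an increase of $T_c$ in four dimensions, in the alternative quantization. Ghorai and Gangopadhyay \cite{gg}, whose model we study here, treated $d$ dimensions with BI electrodynamics. They concluded that $\theta$ hinders condensation and that a large black hole mass helps it. The same trend was found for power Maxwell \cite{pal} and $p$-wave \cite{paul} models. Charged backgrounds were considered in \cite{parai,maceda,cruz}, and \cite{cruz} finds that noncommutativity favours hair in a near extremal dyonic throat. The results of \cite{gg} rest on a truncation of the metric for $r_+^2\gg\theta$, a first order expansion in $b$, and the trial function method of \cite{siopsis}. These approximations do not decide the sign of the effect at general $\theta$.

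\medskip\noindent Here we remove all three approximations. The key fact is that the blackening factor, at fixed $r/r_+$, is a concave function of $T/r_+$. This allows the Sturm-Liouville (SL) problem to be controlled for all parameters. We obtain the exact relation (\ref{Tc}) between $T_c$ and the charge density, its limits for small and large $\theta$, and its complete shape when $b$ is small or zero. In particular, for $m^2<0$ the conclusion of \cite{gg} is reversed at large $\theta$, where $T_c$ grows without bound.

\medskip\noindent Section 2 contains the model and the properties of the metric that we need. Section 3 treats the critical temperature, first in $d$ dimensions and then for the parameters of \cite{gg}. Section 4 treats the nonlinear equations and the condensation operator. Section 5 gives our conclusions.

\section{Set up on the noncommutative black hole}
\noindent We take $d\ge4$, set the AdS radius and the scalar charge to one, and write
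\[
n=d-1,\qquad p=d-2,\qquad a=n/2 .
\]
The background of \cite{gg} is
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2dx_idx^i,\qquad
f=r^2-\frac{2MG_d}{\Gamma(a)\,r^{n-2}}\,\gamma\Big(a,\frac{r^2}{4\theta}\Big),
\end{equation}
where $\gamma$ is the lower incomplete Gamma function. Let $r_+$ be the horizon radius and put
\[
x=\frac{r_+^2}{4\theta},\qquad y=\frac r{r_+},\qquad h(x)=x^{-a}\gamma(a,x)=\int_0^1t^{a-1}e^{-xt}dt .
\]
Then the horizon condition and the blackening factor $g=f/r^2$ are
\begin{equation}\label{g}
h(x)=\frac{\Gamma(a)(4\theta)^a}{2MG_d},\qquad g(y,x)=1-\frac{h(xy^2)}{h(x)} .
\end{equation}
Since $h$ decreases from $1/a$ to $0$, there is one horizon if $2MG_d>\Gamma(a+1)(4\theta)^a$ and none otherwise. The Hawking temperature is
\begin{equation}\label{T}
T=\frac{r_+\tau(x)}{4\pi}=\frac{\tau(x)\sqrt{x\theta}}{2\pi},\qquad
\tau=-\frac{2xh'}{h}=n-\frac2K,\qquad K(x)=\int_0^1(1-t)^{a-1}e^{xt}dt .
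\end{equation}
The function $\tau$ increases from $0$ to $n$. Hence, at fixed $\theta$, $T$ increases with $r_+$ from $0$ to $\infty$. The commutative theory is the point $x=\infty$, where $g$ becomes $g_\infty=1-y^{-n}$.

\medskip\noindent We now show that $g$ is concave in $\tau$. Define $\xi=K/K'$ and $\eta=-\xi'$. For the density proportional to $(1-t)^{a-1}e^{xt}$ on $[0,1]$, $1/\xi$ is the mean and $\eta/\xi^2$ is the variance. Therefore $\eta>0$, and at $x=0$ we have $\xi=a+1$ and $\eta=a/(a+2)<1$. Integration by parts gives $xK'=(x-a)K+1$. It follows that $x\xi'=x+(a+1-x)\xi-\xi^2$, and after two differentiations
\begin{equation}
x\xi'''+(2\xi+x+1-a)\,\xi''=2\eta(1-\eta).
\end{equation}
Thus $\xi''(0)>0$. At a first zero of $\xi''$ we would have $0<\eta<\eta(0)<1$ and hence $\xi'''>0$, which is impossible. So $\xi''>0$ everywhere, and $\eta$ decreases inside $(0,1)$. From $\tau'=2/(\xi K)$ we get
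\[
(\ln\tau')'=-\frac{1-\eta}{\xi},
\]
which is negative and decreasing. This has two consequences. First, $\tau$ is concave, so that
\begin{equation}\label{taux}
\tau(x)\le\frac{2nx}{n+2},
\end{equation}
and the ratio of the two sides tends to $1$ as $x\to0$. Second, for $\sigma(x)=x\tau'(x)$, the function $\ln\sigma$ is strictly concave in $\ln x$. Now eq.~(\ref{g}) can be written as
\begin{equation}\label{gexp}
1-g=\exp\Big(-\int_1^y\tau(xs^2)\,\frac{ds}s\Big),\qquad\text{so that}\qquad
\frac{\partial g}{\partial\tau}=(1-g)\int_1^y\frac{\sigma(xs^2)}{\sigma(x)}\,\frac{ds}s .
\end{equation}
Both factors in $\partial_\tau g$ are positive and strictly decreasing in $x$. Therefore \emph{for each $y>1$, $g$ is a strictly increasing and strictly concave function of $\tau$}. It vanishes at $\tau=0$ with slope $(y^2-1)/2$. It follows that $G=g/\tau$ decreases with $x$ from $(y^2-1)/2$ to $g_\infty/n$, and that for finite $x$
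\begin{equation}\label{gb}
\frac\tau n\,g_\infty<g<\min\Big\{g_\infty,\ \frac\tau2(y^2-1)\Big\},\qquad 0<\tau\,\partial_\tau g<g .
\end{equation}
Eq.~(\ref{gexp}) also gives $y\,\partial_yg\ge\tau(1-g)$ and $g\ge1-y^{-\tau}$.

\medskip\noindent The probe fields have the Lagrangian
\begin{equation}
\mathcal L=\frac1b\Big(1-\sqrt{1+\tfrac b2F_{\mu\nu}F^{\mu\nu}}\Big)-|\partial\psi-iA\psi|^2-m^2|\psi|^2,\qquad b\ge0 .
\end{equation}
We assume that $m^2$ lies above the Breitenlohner-Freedman (BF) bound \cite{bf}, so that $\nu=\sqrt{a^2+m^2}>0$, and put $\Delta_\pm=a\pm\nu$. With $A_t=r_+\Phi(y)$, real $\psi(y)$ and $V=y^{n-3}/g$, the field equations are
\begin{gather}
(y^{n+1}g\psi')'+(V\Phi^2-m^2y^{n-1})\psi=0,\label{psi}\\
D'=2V\psi^2\Phi,\qquad \Phi'=\frac{D}{\sqrt{y^{2p}+bD^2}} .\label{gauss}
\end{gather}
At the horizon $\psi$ is regular and $\Phi=0$. At infinity $A_t\simeq\mu-\rho/r^{d-3}$ with $\rho>0$, and $\psi\simeq\langle J\rangle/r^{\Delta_+}$. The condition on the gauge field reads
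\begin{equation}
D(\infty)=q\equiv Q/r_+^p,\qquad Q=(d-3)\rho .
\end{equation}

\noindent Eq.~(\ref{psi}) belongs to the quadratic form $E_\Phi=\mathcal A+m^2\mathcal N-\mathcal P_\Phi$, where
\[
\mathcal A[\psi]=\int y^{n+1}g\,\psi'^2,\qquad \mathcal N[\psi]=\int y^{n-1}\psi^2,\qquad \mathcal P_\Phi[\psi]=\int V\Phi^2\psi^2 .
\]
Integrals without limits run over $1<y<\infty$. The form is defined on the space $H$ obtained by completing the smooth functions of bounded support on $[1,\infty)$ in the norm $\|\psi\|^2=\int y^{n+1}g_\infty\psi'^2+\mathcal N[\psi]$. By (\ref{gb}), this one space serves for all $0<x\le\infty$.

\medskip\noindent We use the following standard facts of SL theory \cite{teschl}, for bounded $\Phi$ vanishing linearly at $y=1$. The horizon is a singular point of Legendre type. At infinity the equation has constant coefficients in $\ln y$ up to $O(y^{-2})$. Hence a solution lies in $H$ exactly when it obeys the boundary conditions above, and the essential spectrum relative to $\mathcal N$ begins at $\nu^2>0$. If the bottom of the spectrum is $\le0$, it is therefore an isolated simple eigenvalue with a positive eigenfunction. If it is positive, then $E_\Phi\ge c\|\cdot\|^2$ for some $c>0$. If it is zero, the same bound holds on the $\mathcal N$-orthogonal complement of the eigenfunction.

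\medskip\noindent Finally, for $u>0$ regular at the horizon, integration by parts gives Jacobi's identity
\begin{equation}\label{jac}
\mathcal A[\psi]=\int y^{n+1}g\,u^2\big[(\psi/u)'\big]^2-\int\frac{(y^{n+1}gu')'}{u}\,\psi^2 .
\end{equation}
For $u=y^{-k}$ with $k>0$, the last term equals $k\int y^{n-1}[(n-k)g+y\partial_yg]\psi^2$. This yields the Hardy inequality
\begin{equation}\label{hardy}
\mathcal A\ \ge\ k\,\min\{n-k,\tau\}\;\mathcal N .
\end{equation}

\section{Critical temperature ($T_c$) as a function of $\rho$, $\theta$ and $b$}
\noindent In the normal phase $\psi=0$ and $D=q$. The potential is then, to all orders in $b$,
\begin{equation}\label{Phibar}
\bar\Phi=\int_1^y\frac{q\,ds}{\sqrt{s^{2p}+bq^2}},\qquad
\frac{q\,U}{\sqrt{1+bq^2}}\le\bar\Phi\le q\,U,\qquad U=\frac{1-y^{2-n}}{n-2}.
\end{equation}
Write $E=E_{\bar\Phi}$ and $\mathcal P=\mathcal P_{\bar\Phi}$, and let
\begin{equation}
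e(x,q,b)=\inf_{\psi\ne0}E[\psi]/\mathcal N[\psi].
\end{equation}
As we shall see in section 4, $E$ is the quadratic part of the free energy, so the normal phase is unstable when $e<0$. The function $e$ is continuous, also at $x=\infty$, because $g/g_\infty$ and $\bar\Phi^2/g$ vary continuously in the supremum norm. For $\psi\neq0$ and $q>0$, $E[\psi]$ is strictly increasing in $x$ and $b$ and strictly decreasing in $q$. Testing with the eigenfunction, we obtain a comparison principle:
\begin{equation}\label{comp}
\text{if $e\le0$, then lowering $x$, lowering $b$ or raising $q$ makes $e<0$.}
\end{equation}

\noindent Now fix $\theta,\rho>0$ and $b\ge0$. As $r_+$ increases, $x$ increases and $q$ decreases. By (\ref{gb}), $V\to\infty$ as $x\to0$, so $e<0$ for small $x$, uniformly for $q$ bounded away from zero. For $r_+\to\infty$, (\ref{hardy}) with $k=a$ gives $e\to e(\infty,0,b)\ge\nu^2$. By (\ref{comp}), $e$ changes sign exactly once, at a radius $r_c$ which depends continuously on the parameters. \emph{There is thus a unique $T_c>0$ such that the normal phase is unstable precisely for $T<T_c$.} Denoting the critical values of $x,q$ by $x_c,q_c$, it is given in parametric form by
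\begin{equation}\label{Tc}
T_c=\frac{\tau(x_c)}{4\pi}\Big(\frac Q{q_c}\Big)^{1/p},\qquad
\theta=\frac1{4x_c}\Big(\frac Q{q_c}\Big)^{2/p},\qquad e(x_c,q_c,b)=0 .
\end{equation}
By (\ref{comp}), $T_c$ is strictly increasing in $\rho$ and strictly decreasing in $b$. Raising $\theta$ at fixed $r_+$ lowers $x$, while raising it at fixed $x$ lowers $q$. Hence $r_c$ increases with $\theta$, and $x_c$ and $q_c$ decrease. Noncommutativity therefore always enlarges the critical black hole, but it also reduces the factor $\tau$. The rest of this section settles the competition between these two effects.

\medskip\noindent We first need the commutative model. As $q\to\infty$, $\bar\Phi$ increases to $(y-1)/\sqrt b$. If $\tau\ge a$, then $g\ge1-y^{-\tau}\ge(1-1/y)^2$, so $V\bar\Phi^2<y^{n-1}/b$. With (\ref{hardy}) for $k=a$, this gives
\begin{equation}\label{sat}
E[\psi]>(\nu^2-1/b)\,\mathcal N[\psi]\qquad(\tau\ge a,\ \psi\ne0).
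\end{equation}
Conversely, take $\psi=y^{-a}\chi(\ln y/l)$ with $\chi$ supported in $[1,2]$. Letting $q\to\infty$ and then $l\to\infty$ gives $E/\mathcal N\to\nu^2-1/b$. The commutative model therefore condenses if and only if
\begin{equation}
b<b_*\equiv1/\nu^2 .
\end{equation}
This is the BF bound for the effective mass $m^2-1/b$ in a saturated electric field; a similar mechanism operates on probe branes \cite{jensen}. For $b<b_*$, let $q_*(b)$ be the zero of $e(\infty,q,b)$, and put $r_*=(Q/q_*)^{1/p}$ and $T_*=nr_*/4\pi$. By (\ref{comp}), $q_c<q_*$ for every $\theta>0$.

\medskip\noindent Consider now small $\theta$. If $b\ge b_*$, eq.~(\ref{sat}) forces $\tau(x_c)<a$. As $\theta\to0$, $x_c$ then increases to a finite limit, which is independent of $\rho$ because $x_c$ depends on $\theta$ and $\rho$ only through $\theta\rho^{-2/p}$. From (\ref{T}),
\begin{equation}\label{restore}
T_c\simeq t(b)\sqrt\theta,\qquad0<t(b)<\infty\qquad(b\ge b_*,\ \theta\to0).
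\end{equation}
Here and below, $\simeq$ means that the ratio tends to one. In this range of $b$, superconductivity exists only because of noncommutativity.

\medskip\noindent If $b<b_*$, then $x_c>x_*\equiv r_*^2/4\theta\to\infty$. Put $\epsilon=1-\tau/n$ and $\delta=\Gamma(a)/\gamma(a,x)-1$. For large $x$,
\[
\epsilon\simeq\frac{2x^ae^{-x}}{n\Gamma(a)},\qquad\delta\simeq\frac{x^{a-1}e^{-x}}{\Gamma(a)},
\]
and eqs.~(\ref{g}) and (\ref{gb}) give $0\le g_\infty-g\le\min\{\epsilon g_\infty,\ \delta y^{-n}\}$. Let $E_*$ be the commutative form at $q_*$, and let $\psi_*$ be its null eigenfunction. Take $q=q_*(1-s)$ with small $s>0$, and set $B=E-E_*$. Below, $c_i$ are positive constants independent of $x$ and $s$.

The first bound on $g_\infty-g$ gives $|B[u,v]|\le c_1(\epsilon+s)\|u\|\|v\|$. The second gives $B[\psi_*]\ge c_2s-c_3\delta$, because $\int y\psi_*'^2$ is finite and $\bar\Phi/g_\infty$ is bounded. Write $\psi=t\psi_*+\chi$ with $\chi$ orthogonal to $\psi_*$. Using $E_*[\chi]\ge c\|\chi\|^2$ and completing the square, we find
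\[
E[\psi]\ge t^2\big[c_2s-c_3\delta-c_4(\epsilon+s)^2\big]+c_5\|\chi\|^2 .
\]
Since $\epsilon^2=o(\delta)$, this is positive for $s=2c_3\delta/c_2$ and large $x$. Hence $q_c=q_*(1+O(\delta))$, and likewise for $r_c$ and $x_c$. Inserting this in (\ref{Tc}) gives
\begin{equation}\label{small}
\frac{T_c}{T_*}=1-\frac{2\,x_*^{a}e^{-x_*}}{n\,\Gamma(a)}\Big[1+O\big(x_*^{-1}\big)\Big]\qquad(b<b_*,\ \theta\to0).
\end{equation}
The leading term is the one contained in the prefactor found in \cite{gg}. Eq.~(\ref{small}) proves that the shift of the eigenvalue cannot compensate it.

\medskip\noindent We turn to large $\theta$. Here $q_c\to0$, since otherwise $r_c$ would stay bounded, $x_c$ would tend to zero, and $e$ would be negative. The limit is therefore governed by the neutral form $E_0=\mathcal A+m^2\mathcal N$, and it depends on the sign of $m^2$.

\medskip\noindent Let $m^2<0$. For $\psi=y^{-n-2}$, the bound $g<\tau(y^2-1)/2$ gives
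\[
E_0[\psi]<\frac{\tau}{2}(n+2)^2\Big(\frac1{n+2}-\frac1{n+4}\Big)-\frac{|m^2|}{n+4}=\frac{(n+2)\tau-|m^2|}{n+4}.
\]
On the other hand, (\ref{hardy}) with $k=\Delta_+$ gives $E_0\ge0$ for $\tau\ge\Delta_-$. So $e(x,0,b)$ changes sign at a unique point $x_0$, which depends only on $d$ and $m^2$, and
\begin{equation}\label{x0}
\frac{|m^2|}{n+2}<\tau(x_0)\le\Delta_-,\qquad x_0>\frac{|m^2|}{2n}.
\end{equation}
The last inequality uses (\ref{taux}). By (\ref{comp}), $x_c>x_0$ always, and by continuity $x_c\to x_0$ as $q_c\to0$. We conclude that, \emph{for $m^2<0$ and all $\rho$, $\theta$ and $b$},
\begin{equation}\label{T0}
T_c>T_0\equiv\frac{\tau(x_0)\sqrt{x_0\theta}}{2\pi}>\frac{|m^2|^{3/2}\sqrt\theta}{2\pi(n+2)\sqrt{2n}},
\qquad\lim_{\theta\to\infty}\frac{T_c}{T_0}=1 .
\end{equation}
The origin of this growth is geometric. For $r^2\ll\theta$ the smeared source almost cancels the cosmological constant, and the curvature is only of order $r^2/\theta$. A tachyonic field is then no longer stabilized. This resembles the neutral instability of near extremal charged black holes \cite{hhh2}, although the present background has neither charge nor an $AdS_2$ throat.

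\medskip\noindent For $m^2\ge0$, (\ref{hardy}) gives $e(x,0,b)>0$ for all $x$, so $x_c\to0$. Then $\tau\simeq\kappa r_c^2/\theta$ and $T_c\simeq\kappa r_c^3/4\pi\theta$, with $\kappa=n/(2n+4)$. If $m^2=0$ and $b=0$, the critical condition is
\[
\frac{q_c^2}{\tau^2}=\inf_\psi\frac{\int y^{n+1}G\,\psi'^2}{\int y^{n-3}U^2\psi^2/G}.
\]
As $x\to0$, $G$ increases to $(y^2-1)/2$. The right side therefore increases, and it is bounded above by any fixed trial function of compact support. So it has a finite positive limit $\ell_d^2$. By (\ref{Phibar}) and $q_c\to0$, the limit is the same for every $b$. Solving $Q=q_cr_c^p$ for $r_c$ gives
\begin{equation}\label{m0}
T_c\simeq\frac{\kappa}{4\pi\theta}\Big(\frac{Q\,\theta}{\kappa\,\ell_d}\Big)^{3/d}\qquad(m^2=0,\ \theta\to\infty).
\end{equation}

\noindent If $m^2>0$, let $w_d$ be the maximum over $y>1$ of $U^2/[y^2(y^2-1)]$. The critical eigenfunction obeys $m^2\mathcal N<\mathcal P$, so
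\[
m^2<\frac{q_c^2}{\tau}\,\sup_y\frac{U^2}{y^2G}.
\]
By Dini's theorem on $[1,\infty]$, the supremum tends to $2w_d$. For the opposite bound, apply $E\ge0$ to a fixed function supported near the maximum. Its gradient term is $O(\tau)$, and shrinking the support afterwards gives $\limsup q_c^2/\tau\le m^2/2w_d$. Thus $q_c^2\simeq m^2\tau/2w_d$, and
\begin{equation}\label{mpos}
T_c\simeq\frac{\kappa}{4\pi\theta}\Big(\frac{2w_d\,Q^2\theta}{\kappa\,m^2}\Big)^{3/(2n)}\qquad(m^2>0,\ \theta\to\infty).
\end{equation}
For $d=5$, for example, $\kappa=1/3$ and $w_5=1/27$. In both (\ref{m0}) and (\ref{mpos}), $T_c\to0$.

\medskip\noindent It remains to find the shape of $T_c(\theta)$ between the two limits. For this step only, we assume $b<b_*$ and
\begin{equation}\label{weak}
b\,q_*(b)^2\le\frac{p-1}{2p+1}.
\end{equation}
Since $q_*$ is continuous and increasing, this is an interval $0\le b\le b_1$ with $b_1>0$. It includes Maxwell theory.

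Choose any $\theta_1>0$, and vary $\theta$ with $\rho$ and $T=T_c(\theta_1)$ held fixed. Along this line $r_+=4\pi T/\tau$, so $\theta=r_+^2/4x$ is a strictly decreasing function of $\tau$, and $q\propto\tau^p$. Let $\mathcal E(\tau)$ be the value of $E$ on the critical eigenfunction belonging to $\theta_1$. Then $\mathcal E(\tau_1)=0$, and $\mathcal E(\tau)<0$ implies $T_c(\theta)>T_c(\theta_1)$.

The integrand $I=q/\sqrt{s^{2p}+bq^2}$ of $\bar\Phi$ satisfies
\[
\tau^2\partial_\tau^2I=\frac{p\,[\,p-1-(2p+1)v\,]}{(1+v)^2}\,I,\qquad v=\frac{bq^2}{s^{2p}} .
\]
Near $\tau_1$ we have $q<q_*$, so (\ref{weak}) makes $\bar\Phi$ convex in $\tau$. Since $g$ is concave in $\tau$,
\[
\partial_\tau^2\frac{\bar\Phi^2}{g}=\frac{2\bar\Phi\,\partial_\tau^2\bar\Phi}{g}
+\frac2g\Big(\partial_\tau\bar\Phi-\frac{\bar\Phi\,\partial_\tau g}{g}\Big)^2-\frac{\bar\Phi^2\,\partial_\tau^2g}{g^2}\ \ge\ 0 .
\]
Thus $\mathcal P$ is convex and $\mathcal A$ is strictly concave. So $\mathcal E$ is strictly concave near $\tau_1$, and it takes negative values arbitrarily close to $\tau_1$. Hence $T_c(\theta)$ has no local maximum, not even a non-strict one. By continuity,
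\[
T_c(\theta_2)<\max\{T_c(\theta_1),T_c(\theta_3)\}\qquad\text{whenever }\theta_1<\theta_2<\theta_3 .
\]
For $m^2\ge0$ we let $\theta_3\to\infty$, where $T_c\to0$. For $m^2<0$, eqs.~(\ref{small}) and (\ref{T0}) show that $T_c$ attains a minimum at some $0<\theta_{\min}<\infty$. We arrive at the following classification.

\medskip\noindent\emph{Let $0\le b\le b_1$ and fix $\rho$. If $m^2\ge0$, then $T_c$ decreases strictly with $\theta$ from $T_*$ to $0$. If $m^2<0$, then $T_c$ decreases strictly from $T_*$ up to $\theta_{\min}$, and afterwards increases strictly to infinity, crossing $T_*$ exactly once.}

\medskip\noindent Some restriction on $b$ is necessary here. For $b\ge b_*$ and $m^2\ge0$, $T_c$ vanishes at both ends of the $\theta$ axis, so it has a maximum. Table \ref{tab} collects the results.

\begin{table}[htb]
\caption{Dependence of $T_c$ on $\theta$ at fixed $\rho$. For $\theta\to0$ and every $m^2$, eq.~(\ref{small}) holds when $b<b_*$ and eq.~(\ref{restore}) when $b\ge b_*$.}\label{tab}
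\centering\medskip
\begin{tabular}{|c|c|c|}
\hline
scalar mass & $\theta\to\infty$, any $b$ & all $\theta$, $0\le b\le b_1$\\
\hline
$m^2<0$ & $T_c\propto\theta^{1/2}$ & exactly one minimum\\
$m^2=0$ & $T_c\propto\rho^{3/d}\,\theta^{3/d-1}$ & strictly decreasing\\
$m^2>0$ & $T_c\propto\rho^{3/n}\,\theta^{3/(2n)-1}$ & strictly decreasing\\
\hline
\end{tabular}
\end{table}

\noindent The black hole mass is not a further parameter. At the transition, (\ref{g}) makes $M/\theta^a$ a decreasing function of $\theta\rho^{-2/p}$. The ratio $T_c/\rho^{1/p}$, tabulated in \cite{gg} against $M$ and $\theta$, is therefore the function just described. It increases with $M$ on the branch where $T_c$ falls with $\theta$. For $m^2<0$ it diverges as $M$ decreases to the value at which $x=x_0$.

\medskip\noindent We now specialize to $d=5$ and $m^2=-3$, as in \cite{gg}. Then $b_*=1$ and
\[
h=\frac{1-(1+x)e^{-x}}{x^2}=\frac{8\theta^2}{MG_5},\qquad\tau=4-\frac{2x^2}{e^x-1-x}.
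\]
Eqs.~(\ref{x0}) and (\ref{T0}) give $x_0>3/8$ and
\begin{equation}
T_c>\frac{\sqrt{6\theta}}{16\pi}>0.0487\sqrt\theta .
\end{equation}
For every $b$, this exceeds the commutative Maxwell value $0.198\rho^{1/3}$ \cite{hr} once $\theta\ge17\rho^{2/3}$.

For $b=0$ we can also bound the position of the minimum. In this case $\tau\partial_\tau\bar\Phi=3\bar\Phi$, and (\ref{gb}) gives, at $\tau_1$,
\[
\tau\,\mathcal E'<\mathcal A-5\mathcal P=15\mathcal N-4\mathcal A ,
\]
where we used $\mathcal P=\mathcal A-3\mathcal N$. By (\ref{hardy}) with $k=5/2$, the right side is $\le0$ when $\tau\ge3/2$. A slightly smaller $\theta$ then has a higher $T_c$, so $\theta_1\le\theta_{\min}$. Since $\tau(1.3)>3/2$ and $h(1.3)>0.22$, this covers all black holes with $8\theta^2/MG_5\le0.22$.

Eighteen of the twenty entries in Table 1 of \cite{gg} satisfy this bound, which explains the trend reported there. The other two do not describe a transition. For $MG_5=10$ and $\theta=0.7$ we have $h=0.392$, while $h(3/8)<0.391$. Hence $x<x_0$, and this black hole is unstable already at $\rho=0$. For $MG_5=10$ and $\theta=0.9$ we have $h=0.648>1/2$, and there is no horizon.

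\section{Condensate and critical exponent}
\noindent We now study the full system (\ref{psi}), (\ref{gauss}) at fixed $\theta$, $\rho$ and $b$, and show that $T_c$ is the true transition temperature. For $m^2\ge0$ we set $T_0=0$. In all cases $E_0$ is then positive definite exactly when $T>T_0$.

\medskip\noindent We begin by solving (\ref{gauss}) for a given $\psi\in H$. We have $|\Phi(y)|\le(1-1/y)\sup_{[1,y]}|D|$ and $\int(1-1/y)V\psi^2\le C\|\psi\|^2$. So (\ref{gauss}) is a Volterra problem with an integrable kernel. It has a unique global solution for each $D(1)$, which depends smoothly on $D(1)$, on $x$ and on the weight $\psi^2$. The linearized system has nonnegative coefficients, so $\partial D(\infty)/\partial D(1)\ge1$. Exactly one solution $\Phi_\psi$ therefore has $D(\infty)=q$. Along it $D$ is nondecreasing, and Gronwall's inequality gives
\begin{equation}\label{D}
q\,e^{-2C\|\psi\|^2}\le D\le q,\qquad\text{and}\qquad0<\Phi_\psi<\bar\Phi\quad\text{for }y>1,\ \psi\ne0 .
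\end{equation}

\noindent In units of $r_+^n$, the free energy density at fixed $\rho$ is $\mathcal F[\psi]=\max_\Phi S[\psi,\Phi]$, where
\begin{equation}
S[\psi,\Phi]=E_\Phi[\psi]+q\,\Phi(\infty)-\int y^p\,\frac{1-\sqrt{1-b\Phi'^2}}{b}.
\end{equation}
The maximum is taken over $\Phi(1)=0$, $b\Phi'^2\le1$ and $\int y^p\Phi'^2<\infty$. The functional $S$ is strictly concave in $\Phi$ and stationary at $\Phi_\psi$, so $\Phi_\psi$ is the unique maximizer. It follows that the derivative of $\mathcal F$ in the direction $\chi$ is $2E_{\Phi_\psi}[\psi,\chi]$. In particular, the critical points of $\mathcal F$ are the solutions of the field equations, and the quadratic part of $\mathcal F$ at $\psi=0$ is $E$.

\medskip\noindent Suppose that $\psi\ne0$ is a solution. Then $E_{\Phi_\psi}[\psi]=0$, so (\ref{D}) gives $E[\psi]<0$, and hence $T<T_c$. Suppose moreover that $\psi>0$. Then (\ref{jac}) with $u=\psi$ gives
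\begin{equation}\label{pos}
E_{\Phi_\psi}[\chi]\ge0\qquad\text{for all }\chi\in H .
\end{equation}
This makes $E_0$ strictly positive, so $T>T_0$.

\medskip\noindent Conversely, let $T_0<T<T_c$. The choice $\Phi=0$ shows that $\mathcal F\ge E_0\ge c\|\cdot\|^2$. For each admissible $\Phi$ we have $V\Phi^2\le C'y^{n-3}$, so $\mathcal P_\Phi$ is weakly continuous on $H$. Thus $\mathcal F-E_0$ is a supremum of weakly continuous functionals, and $\mathcal F$ is weakly lower semicontinuous. Hence $\mathcal F$ has a minimizer. The minimizer is not zero, because $e<0$. Since $\mathcal F[|\psi|]=\mathcal F[\psi]$, it can be taken nonnegative, and it is then positive by uniqueness for eq.~(\ref{psi}).

\medskip\noindent Uniqueness follows from the usual exchange property of saddle points. Let $(\psi_1,\Phi_1)$ and $(\psi_2,\Phi_2)$ be two positive solutions. Using alternately the maximality of $\Phi_i$ and eq.~(\ref{pos}), we get
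\[
S[\psi_1,\Phi_2]\le S[\psi_1,\Phi_1]\le S[\psi_2,\Phi_1]\le S[\psi_2,\Phi_2]\le S[\psi_1,\Phi_2].
\]
All terms are equal. Strict concavity gives $\Phi_1=\Phi_2$, and then (\ref{gauss}) gives $\psi_1=\psi_2$. We have proved the following.

\medskip\noindent\emph{For all $\theta>0$, $\rho>0$ and $b\ge0$, a nodeless condensate exists if and only if $T_0<T<T_c$. It is unique up to sign and is the global minimizer of $\mathcal F$. For $T\ge T_c$ there is no condensate, with or without nodes.}

\medskip\noindent For $m^2<0$, the condensate diverges at the lower end: $\|\psi\|\to\infty$ as $T\downarrow T_0$. Otherwise (\ref{D}) would bound $\Phi_\psi$ below by a positive multiple of $U$ along a sequence $T\downarrow T_0$. Eq.~(\ref{pos}) would then fail in the limit for the null eigenfunction of $E_0$ at $T_0$. The probe approximation must therefore be abandoned close to $T_0$.

\medskip\noindent To find the behaviour near $T_c$, we use bifurcation from a simple eigenvalue \cite{cr}. The corresponding expansion for the commutative Maxwell model is given in \cite{mo,herzog}. Let $\psi_c\simeq y^{-\Delta_+}$ be the critical eigenfunction, and define at the critical point
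\[
R(y)=2\int_y^\infty V\bar\Phi\,\psi_c^2,\qquad\omega(y)=\frac{y^{2p}}{(y^{2p}+bq^2)^{3/2}} .
\]
We have $\partial_q\bar\Phi'=\omega$, $x\propto r_+^2$ and $q\propto r_+^{-p}$. An integration by parts then gives
\begin{equation}
\dot E\equiv r_+\frac{\partial E[\psi_c]}{\partial r_+}
=2x\int\Big(y^{n+1}\psi_c'^2+\frac{y^{n-3}\bar\Phi^2\psi_c^2}{g^2}\Big)\partial_xg+pq\int\omega R\ >\ 0 .
\end{equation}
Put $\psi=\sqrt s\,(\psi_c+\chi)$ with $\chi$ orthogonal to $\psi_c$. The field equation becomes $E_{\Phi_\psi}[\psi_c+\chi,\,\cdot\,]=0$, which is smooth in $(s,\chi,r_+)$. Its derivative with respect to $(\chi,r_+)$ at $(0,0,r_c)$ is invertible, because the zero eigenvalue is simple and isolated and $\dot E\ne0$. The implicit function theorem gives a smooth curve of solutions. For small $s>0$, zero remains the lowest eigenvalue of $E_{\Phi_\psi}$, so these are the nodeless solutions found above.

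To first order in $s$, eq.~(\ref{gauss}) at fixed $q$ gives $\delta D=-sR$ and $\delta\Phi'=-s\,\omega R$. This changes $E[\psi_c]$ by $s\int\omega R^2$. Projecting the field equation on $\psi_c$, we obtain
\begin{equation}\label{solv}
s\int\omega R^2=\dot E\,\Big(1-\frac{r_+}{r_c}\Big)+O(s^2).
\end{equation}
Finally, $d\ln T/d\ln r_+=1+2x\tau'/\tau$ and $\langle J\rangle\simeq r_c^{\Delta_+}\sqrt s$. Therefore
\begin{equation}\label{beta}
\langle J\rangle\simeq\beta\,T_c^{\Delta_+}\sqrt{1-\frac T{T_c}},\qquad
\beta=\Big(\frac{4\pi}\tau\Big)^{\Delta_+}\left[\frac{\dot E}{(1+2x\tau'/\tau)\int\omega R^2}\right]^{1/2},
\end{equation}
with all quantities evaluated at the critical point. The coefficient $\beta$ is finite and positive. The free energy is lowered by $\frac12s^2\int\omega R^2+O(s^3)$. The transition is thus of second order, with exponent $1/2$, for all $\theta>0$ and $b\ge0$.

\medskip\noindent Eq.~(\ref{beta}) differs from the amplitude of \cite{gg} in two ways. It includes the variation of $x$ with temperature, through $\partial_xg$ and $\tau'$. It also uses the solvability condition (\ref{solv}), whereas \cite{siopsis,gg} hold the horizon electric field fixed. At $\theta=b=0$, that prescription replaces $\int\omega R/\int\omega R^2$ by $1/R(1)$. Since $R$ is decreasing, it underestimates $\beta$.

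\section{Conclusions}
\noindent We have determined how noncommutativity affects the holographic superconductor of \cite{gg}, without approximating the metric or the BI field. The critical temperature is unique and positive, and it always decreases with $b$. For $b<b_*$ a small $\theta$ lowers it by an exponentially small amount, while for $b\ge b_*$ a nonzero $\theta$ is what makes condensation possible. At large $\theta$ the sign of $m^2$ decides the outcome: $T_c$ grows like $\sqrt\theta$ for $m^2<0$ and falls as a power for $m^2\ge0$. The nodeless condensate occupies exactly the window $T_0<T<T_c$ and sets in through a second order transition.

\medskip\noindent These results concern homogeneous fields in the probe limit, with the standard quantization. The full shape of $T_c(\theta)$ has been proved only for $b\le b_1$. This range is small: for $d=5$ and $m^2=-3$, the commutative eigenvalue quoted in \cite{gg} limits it to about $b\le0.004$. The other results hold without this restriction. We have also used the NC metric for all horizon radii, and the reversal at $m^2<0$ involves horizons that are not large compared with $\sqrt\theta$. If one imposes $r_+^2\ge8\theta$, as is done in four dimensions in \cite{cruz}, the Maxwell model with $d=5$ and $m^2=-3$ shows only the falling branch. Finding the backreacted phase below $T_0$ remains an open problem.

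\begin{thebibliography}{99}
\bibitem{gubser} S.~S.~Gubser, Phys. Rev. D 78 (2008) 065034.
\bibitem{malda} J.~M.~Maldacena, Adv. Theor. Math. Phys. 2 (1998) 231.
\bibitem{hhh1} S.~A.~Hartnoll, C.~P.~Herzog, G.~T.~Horowitz, Phys. Rev. Lett. 101 (2008) 031601.
\bibitem{hhh2} S.~A.~Hartnoll, C.~P.~Herzog, G.~T.~Horowitz, JHEP 12 (2008) 015.
\bibitem{jing} J.~Jing, S.~Chen, Phys. Lett. B 686 (2010) 68.
\bibitem{lai} C.~Lai, Q.~Pan, J.~Jing, Y.~Wang, arXiv:1508.05926.
\bibitem{nss} P.~Nicolini, A.~Smailagic, E.~Spallucci, Phys. Lett. B 632 (2006) 547.
\bibitem{nt} P.~Nicolini, G.~Torrieri, JHEP 08 (2011) 097.
\bibitem{pdg} S.~Pramanik, S.~Das, S.~Ghosh, arXiv:1401.7832.
\bibitem{gg} D.~Ghorai, S.~Gangopadhyay, \emph{Noncommutative effects of spacetime on holographic superconductors}, arXiv:1603.03598.
\bibitem{pal} S.~Pal, S.~Gangopadhyay, arXiv:1708.06240.
\bibitem{paul} S.~Paul, S.~Gangopadhyay, arXiv:2502.08275.
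\bibitem{parai} D.~Parai, D.~Ghorai, S.~Gangopadhyay, arXiv:1801.06051.
\bibitem{maceda} M.~Maceda, S.~Pati\~no-L\'opez, arXiv:1903.02132.
\bibitem{cruz} M.~de la Cruz-L\'opez, A.~Herrera-Aguilar, D.~Mart\'inez-Carbajal, S.~Pati\~no-L\'opez, arXiv:2411.05259.
\bibitem{siopsis} G.~Siopsis, J.~Therrien, JHEP 05 (2010) 013.
\bibitem{bf} P.~Breitenlohner, D.~Z.~Freedman, Annals Phys. 144 (1982) 249.
\bibitem{teschl} G.~Teschl, \emph{Mathematical Methods in Quantum Mechanics}, AMS (2009), chapter 9.
\bibitem{jensen} K.~Jensen, A.~Karch, D.~T.~Son, E.~G.~Thompson, Phys. Rev. Lett. 105 (2010) 041601.
\bibitem{hr} G.~T.~Horowitz, M.~M.~Roberts, Phys. Rev. D 78 (2008) 126008.
\bibitem{cr} M.~G.~Crandall, P.~H.~Rabinowitz, J. Funct. Anal. 8 (1971) 321.
\bibitem{mo} K.~Maeda, T.~Okamura, Phys. Rev. D 78 (2008) 106006.
\bibitem{herzog} C.~P.~Herzog, arXiv:1003.3278.
\end{thebibliography}
\end{document}
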